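# Loop algebras and the irreducible spectral problems of coupled nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the prolongation structure of nonlinear Schrödinger systems with any number of components, any linear coupling and any analytic phase-invariant nonlinearity. Modulo a solvable ideal, the prolongation algebra is always the direct sum of a polynomial loop algebra $\mathfrak s[\lambda]$ and a finite-dimensional solvable algebra. Here $\mathfrak s$ is semisimple, possibly zero, and is read off from the equations. The irreducible Lax pairs, of any matrix size and any order in the derivatives, correspond one to one, up to gauge, to the irreducible representations of $\mathfrak s[\lambda]$. For the equations of birefringent fibers, the prolongation algebra is computed exactly in every nonlinear case.

## 1. Introduction

Loop algebras appear with great regularity in the theory of integrable field equations. In the method of Wahlquist and Estabrook [1], a system produces a Lie algebra given by generators and relations, and a spectral problem is obtained by mapping this "incomplete" algebra into a loop algebra. Such a map is usually guessed. It does not reveal what has been lost, whether other spectral problems exist, or which other equations could have been reached.

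Alfinito, Leo, Leo, Palese and Soliani [2] examined the link between integrability and loop algebras on two coupled nonlinear Schrödinger (NLS) equations. For equal self- and cross-phase coefficients they derived the incomplete algebra and realized it in an $\mathfrak{sl}_3$ loop algebra. An inverse ansatz then gave the Manakov system with an arbitrary Hermitian linear coupling. They also asserted, without proof, that a nontrivial closure requires the two coefficients to be equal. The construction was later recast geometrically in [3].

Complete answers are known for the scalar cubic equation. Its prolongation algebra was identified by van Eck, Gragert and Martini [4], and Igonin and Manno [5] described its zero-curvature representations of every order, up to central extensions. For several components, Fordy and Kulish [6] constructed an integrable NLS system on each Hermitian symmetric space. Converse results use other notions of integrability and assume a cubic nonlinearity. Zakharov and Schulman [7] tested coupled equations for additional invariants. Svinolupov [8] characterized the cubic systems with higher symmetries or conservation laws by Jordan pairs. Masaki [9] recently classified two-component cubic systems with a fourth conserved quantity and gave Lax pairs for the nondegenerate ones. None of these works determines all the spectral problems of a multicomponent NLS system.

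Here we treat the direct and inverse problems for all phase-invariant semilinear NLS systems at once. We prove that the prolongation algebra always has the loop form described in the abstract (Theorem 1). We then prove the converse of the Fordy–Kulish construction: it gives every irreducible Lax pair, with no ansatz on the Lie algebra, the order in the derivatives, or the dependence on $x$ and $t$ (Theorem 2). Finally, we compute the algebra of [2] for all values of the parameters (Theorem 3) and allow the coefficients to vary along the fiber (Theorem 4).

## 2. The incomplete algebra of a phase-invariant system

Consider
$$u_t=u_{xx}+P(u,v),\qquad v_t=-v_{xx}-Q(u,v),\tag{2.1}$$
where $u\in V^+$, $v\in V^-$ and $V^\pm$ are finite-dimensional complex vector spaces. A system $i\psi_\tau+\psi_{xx}+P(\psi,\bar\psi)=0$ takes this form with $u=\psi$, $v=\bar\psi$, $t=i\tau$. In [2] the letters $x$ and $t$ are interchanged.

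We assume that $P,Q$ are holomorphic on a connected neighbourhood of the origin and phase invariant: under $(u,v)\mapsto(su,s^{-1}v)$, the Taylor series of $P$ has weight $1$ and that of $Q$ has weight $-1$. Thus
$$P=Au-\mu(u,v,u)+P_*,\qquad Q=Bv-\nu(v,u,v)+Q_*,\tag{2.2}$$
where $\mu,\nu$ are trilinear and symmetric in their outer arguments, and $P_*,Q_*$ begin with degree five. Throughout, $u,w\in V^+$ and $v,z\in V^-$.

Let $y^m$ run over all components of $(u,v)$. We use the index $i$ for those of $u$ and $j$ for those of $v$, and set $\epsilon_i=1$, $\epsilon_j=-1$. Write $y^m_l$ for the $l$-th $x$-derivative and $\partial_{m,l}=\partial/\partial y^m_l$, with $\partial_{m,l}=0$ for $l<0$.

A *pair of order $p$* consists of Lie algebra valued functions $X(x,t,y_0,\dots,y_p)$ and $T$, the latter of any finite order, such that
$$D_xT-D_tX+[X,T]=0\tag{2.3}$$
by virtue of (2.1). Put $\nabla=D_x+\operatorname{ad}X$ and $X_m=\partial_{m,p}X$.

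The derivatives of order at least $p+2$ in (2.3) force
$$T=\sum\epsilon_mX_my^m_{p+1}+T^0,$$
with $T^0$ of order at most $p$. The terms quadratic in $y_{p+1}$ give $(\epsilon_m+\epsilon_n)\partial_{n,p}X_m=0$. Hence $X$ is affine in $u_p$ and affine in $v_p$, and $M_{ij}=\partial_{i,p}\partial_{j,p}X$ does not depend on $y_p$. The terms linear in $y_{p+1}$ give
$$\partial_{m,p}T^0=-\epsilon_m\big(\tilde DX_m-\partial_{m,p-1}X+[X,X_m]\big),\tag{2.4}$$
where $\tilde D$ is the part of $D_x$ acting on $x,y_0,\dots,y_{p-1}$. Set
$$\Omega_{mn}=\partial_{m,p-1}X_n-\partial_{n,p-1}X_m+[X_m,X_n].$$
Since $[\partial_{n,p},\tilde D]=\partial_{n,p-1}$, the compatibility conditions of (2.4) are
$$\nabla M_{ij}=0,\qquad \Omega_{mn}=0\quad\text{if }\epsilon_m=\epsilon_n.\tag{2.5}$$

Now take $p=0$. Then
$$X=au+bv+M(u,v)+c,\tag{2.6}$$
with $a,b$ linear, $M$ bilinear, and all coefficients depending on $x,t$. Let a prime denote $\partial_x+\operatorname{ad}c$. Equations (2.5) become
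$$M'=0,\quad [M,a]=[M,b]=[M,M]=0,\quad [au,aw]=[bv,bz]=0,\tag{2.7}$$
and (2.4) integrates to
$$T=au_x-bv_x+M(u_x,v)-M(u,v_x)+[au,bv]-a'u+b'v+d,\tag{2.8}$$
with $d=d(x,t)$. Let a dot denote $\partial_t+\operatorname{ad}d$, and put $F=d_x-c_t+[c,d]$. What remains of (2.3) is
$$\begin{aligned}aP-bQ+M(P,v)-M(u,Q)+\dot M(u,v)={}&F-(\dot a+a'')u-(\dot b-b'')v+2[au,bv]'\\&-[au,a'u]+[bv,b'v]+[au,[au,bv]]-[bv,[bv,au]].\end{aligned}$$

We separate the homogeneous parts and polarize. The expression $[au,a'w]$ is symmetric in $u,w$, by differentiating (2.7), and likewise for $b$. We obtain
$$F=0,\qquad [au,a'w]=[bv,b'z]=0,\qquad \dot a+a''+aA=0,\qquad \dot b-b''-bB=0,\tag{2.9}$$
$$[[au,bv],aw]=a\mu(u,v,w),\qquad [[bv,au],bz]=b\nu(v,u,z),\qquad aP_*=bQ_*=0,\tag{2.10}$$
$$2[au,bv]'=\dot M(u,v)+M(Au,v)-M(u,Bv),\qquad M(P-Au,v)=M(u,Q-Bv).\tag{2.11}$$

The *prolongation algebra* $\mathfrak W$ is generated by the components of constant $a,b,M,c,d$, subject to (2.7) and (2.9)–(2.11). Estabrook–Wahlquist pseudopotentials are its realizations by vector fields. For the system treated in [2], these are the relations derived there, up to normalization.

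Let $\mathfrak r$ be the quotient of $\mathfrak W$ obtained by setting $a=b=0$. It is spanned by a central element $c$, by $d$, and by the commuting components of $M$, subject to
$$[d,M(u,v)]=M(u,Bv)-M(Au,v),\qquad M(P-Au,v)=M(u,Q-Bv).\tag{2.12}$$
Thus $\mathfrak r$ is finite-dimensional and solvable.

## 3. Emergence of the loop algebra

Introduce the formal series
$$\mathsf a(x,t)=e^{x\operatorname{ad}c+t\operatorname{ad}d}\,a\,e^{tA},\qquad \mathsf b(x,t)=e^{x\operatorname{ad}c+t\operatorname{ad}d}\,b\,e^{-tB},$$
and the products
$$\mu(t)(u,v,w)=e^{-tA}\mu(e^{tA}u,e^{-tB}v,e^{tA}w),\qquad \nu(t)(v,u,z)=e^{tB}\nu(e^{-tB}v,e^{tA}u,e^{-tB}z).\tag{3.1}$$
Let $\mathfrak L_1$ and $\mathfrak L_{-1}$ be the spans of the coefficients of all $\mathsf au$ and all $\mathsf bv$, and let $\mathfrak L$ be the algebra they generate. It is the ideal of $\mathfrak W$ generated by $a,b$, so $\mathfrak W/\mathfrak L=\mathfrak r$. The centralizer of $\mathfrak L$ is an ideal containing $M$, so by (2.11) it contains $[au,bv]'$. We therefore have:

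- **(R1)** $\mathsf a_t=-\mathsf a_{xx}$ and $\mathsf b_t=\mathsf b_{xx}$.
- **(R2)** $[\mathsf au,\mathsf aw]=[\mathsf au,\mathsf a_xw]=0$, and likewise for $\mathsf b$.
- **(R3)** The coefficients of $[\mathsf au,\mathsf bv]_x$ commute with $\mathfrak L$.
- **(R4)** $[[\mathsf au,\mathsf bv],\mathsf aw]=\mathsf a\,\mu(t)(u,v,w)$ and $[[\mathsf bv,\mathsf au],\mathsf bz]=\mathsf b\,\nu(t)(v,u,z)$.

The rest of this section uses only (R1)–(R4). It applies to series with coefficients in any complex Lie algebra, and to any formal series $\mu(t),\nu(t)$ of trilinear maps symmetric in their outer arguments. By (R1), $\mathsf a$ and $\mathsf b$ are determined by their values at $t=0$, whose coefficients already span $\mathfrak L_{\pm1}$.

### A three-point identity

The series $\Theta=[\mathsf a(x,t)u,\mathsf a(x+\xi,t)w]$ satisfies
$$2\Theta_{\xi\xi}=2\Theta_{x\xi}-\Theta_{xx}-\Theta_t.$$
By (R2), $\Theta=\Theta_\xi=0$ at $\xi=0$, so $\Theta=0$. Hence $\mathfrak L_1$ is abelian, and similarly so is $\mathfrak L_{-1}$.

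Suppressing $t$, let
$$\Phi=[[\mathsf a(x+\xi)u,\mathsf b(x+\xi+\eta)v],\mathsf a(x+\eta)w].$$
If $\partial_1,\partial_2,\partial_3$ act on the three factors, then $\partial_1^2-\partial_2^2+\partial_3^2=\partial_x^2-2\partial_\xi\partial_\eta$. This is the familiar factorization of the cubic NLS resonance. By (R1),
$$2\Phi_{\xi\eta}=\Phi_t+\Phi_{xx}.$$
At $\eta=0$, (R3) and (R4) give $\Phi=\mathsf a(x)\mu(t)(u,v,w)$. The same holds at $\xi=0$, because the outer factors commute. This Goursat problem has a unique formal solution. For any series $f(t)$, write
$$f_s=\sum_{l\ge0}\frac{(s/2)^l}{(l!)^2}\,\partial_t^lf .$$
Since $(\partial_t+\partial_x^2)(\mathsf af)=\mathsf a\,\partial_tf$, the solution, and its counterpart for $\mathsf b$, are
$$\begin{aligned}[[\mathsf a(x+\xi)u,\mathsf b(x+\xi+\eta)v],\mathsf a(x+\eta)w]&=\mathsf a(x)\,\mu_{\xi\eta}(u,v,w),\\ [[\mathsf b(x+\xi)v,\mathsf a(x+\xi+\eta)u],\mathsf b(x+\eta)z]&=\mathsf b(x)\,\nu_{-\xi\eta}(v,u,z).\end{aligned}\tag{3.2}$$
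These formulas determine all triple brackets of generators. In particular, $\mathfrak L_0=[\mathfrak L_1,\mathfrak L_{-1}]$ preserves $\mathfrak L_{\pm1}$, and $\mathfrak L=\mathfrak L_{-1}+\mathfrak L_0+\mathfrak L_1$.

Let $K^+=\{u:\mathsf au=0\}$ and $K^-=\{v:\mathsf bv=0\}$. We shall use a *cancellation rule*: if $f$ is a series independent of $x$ and $\mathsf af=0$, then the coefficients of $f$ lie in $K^+$. Indeed, the lowest homogeneous part of $f$ modulo $K^+$ would be annihilated by $\mathsf a(x,0)$, hence by $\mathsf a$. The same rule holds for $\mathsf b$.

Call a pair of subspaces of $V^\pm$ an *ideal* if the products take values in it whenever one argument lies in it. By (R4) and cancellation, $(K^+,K^-)$ is an ideal. We divide by it and assume $K^\pm=0$ until the Proposition below.

### Simple quotients

A simple Lie algebra will be called *graded* if it is finite-dimensional and $\mathfrak s=\mathfrak s_{-1}\oplus\mathfrak s_0\oplus\mathfrak s_1$, where $\mathfrak s_l$ is the $l$-eigenspace of some $\operatorname{ad}E$ and $\mathfrak s_1\ne0$. These algebras correspond to the irreducible Hermitian symmetric spaces. It is standard that $\mathfrak s_0=[\mathfrak s_1,\mathfrak s_{-1}]$ acts faithfully and irreducibly on each of $\mathfrak s_{\pm1}$. The Killing form $\langle\,,\rangle$ is nondegenerate on $\mathfrak s_0$ and pairs $\mathfrak s_1$ with $\mathfrak s_{-1}$.

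A *simple quotient* is a pair of linear surjections $\pi^\pm:V^\pm\to\mathfrak s_{\pm1}$ carrying $\mu(0),\nu(0)$ to the double brackets $[[\cdot,\cdot],\cdot]$. Two simple quotients with the same kernel differ by a graded isomorphism.

**Lemma 1.** *The direct sum of simple quotients with distinct kernels is surjective. In particular, only finitely many kernels occur.*

*Proof.* By irreducibility, a simple quotient $\pi$ maps an ideal either to zero or onto $(\mathfrak s_1,\mathfrak s_{-1})$. Kernels are therefore maximal ideals, and $\pi$ maps every other kernel onto. If ideals $I,I'$ are mapped onto, so is $I\cap I'$, which contains the products with outer arguments in $I$ and $I'$. Hence $\pi$ maps the intersection of any finite set of other kernels onto. ∎

To construct simple quotients, define operators on $V^+\oplus V^-$ by
$$\omega_l(u,v)=\partial_t^l\big(\mu(t)(u,v,\cdot),\,-\nu(t)(v,u,\cdot)\big)\big|_{t=0},$$
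and let $h(t)=[\mathsf a(0,t)u,\mathsf b(0,t)v]$. By (R3) and (R4), $[h,\mathsf aw]=\mathsf a\mu(t)(u,v,w)$. Apply $(\partial_t+\partial_x^2)^l$, set $t=0$, and extend to all $t$ by (R1). This gives
$$[h^{(l)}(0),\mathsf aw]=\mathsf a\,\omega_l(u,v)w .$$
The operator $(\partial_t-\partial_x^2)^l$ gives the same formula for $\mathsf b$. Applying $\operatorname{ad}h^{(l)}(0)$ to (R4) and cancelling, we find that
$$\text{each }\omega_l(u,v)\text{ is a derivation of }\mu(t)\text{ and }\nu(t).\tag{3.3}$$

Let $\Lambda$ be the span of the bilinear maps $\omega_l$. Let $\mathfrak d$ be the span of their values and of $(1,-1)$. For $\omega\in\Lambda$ and $D\in\mathfrak d$ we have
$$[D,\omega(u,v)]=\omega(Du,v)+\omega(u,Dv),\quad \omega(u,v)w=\omega(w,v)u,\quad \omega(u,v)z=\omega(u,z)v.\tag{3.4}$$
These are the Jacobi identities for $\mathfrak t_\omega=V^-\oplus\mathfrak d\oplus V^+$, with $V^\pm$ abelian and $[u,v]=\omega(u,v)$. This is the Tits–Kantor–Koecher construction [10].

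Let $\pi:\mathfrak t_\omega\to\mathfrak s$ be a surjection onto a simple algebra with $\pi V^+\neq0$. Then $\mathfrak s$ is graded by the image of $(1,-1)$. For any $\omega'\in\Lambda$, the form
$$\langle\pi(\omega'(u,v)w),\pi z\rangle=-\langle\pi w,\pi(\omega'(u,v)z)\rangle$$
is symmetric in $u,w$ and in $v,z$. It vanishes if $\pi w=0$ or $\pi z=0$, hence also if $\pi u=0$ or $\pi v=0$. Thus $\omega'$ descends to a map $\bar\omega':\mathfrak s_1\times\mathfrak s_{-1}\to\mathfrak s_0$ satisfying (3.4).

This map defines a second Lie bracket on $\mathfrak s$, which differs from the first only on $\mathfrak s_1\times\mathfrak s_{-1}$. Its Killing form $\langle\,,\rangle'$ agrees with $\langle\,,\rangle$ on $\mathfrak s_0$. By Schur's lemma it equals $\gamma\langle\,,\rangle$ on $\mathfrak s_1\times\mathfrak s_{-1}$, for some number $\gamma$. For $D\in\mathfrak s_0$, $q\in\mathfrak s_1$, $r\in\mathfrak s_{-1}$,
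$$\langle D,\bar\omega'(q,r)\rangle=\langle[D,q],r\rangle'=\gamma\langle D,[q,r]\rangle ,$$
so $\bar\omega'(q,r)=\gamma[q,r]$. Consequently $\pi$ carries $\mu(t),\nu(t)$ to $g(t)$ times the double brackets, for one scalar series $g$. We have $g\ne0$, because $\omega$ itself induces the bracket.

To determine $g$, apply $\operatorname{ad}[\mathsf a(x+\xi)u_0,\mathsf b(x)v_0]$ to the first relation in (R4). With $D=\mu(t)(u_0,v_0,\cdot)$, (3.2) shows that this operator acts by
$$\mathsf a(x)w\mapsto\mathsf a(x+\xi)Dw,\qquad \mathsf b(x)v\mapsto-\mathsf b(x-\xi)\,\nu_{-\xi^2}(v_0,u_0,v).$$
We use (3.2) once more and cancel $\mathsf a(x+\xi)$, which gives
$$\mu_{\xi^2}\big(u,\nu_{-\xi^2}(v_0,u_0,v),w\big)=\mu(t)(Du,v,w)+\mu(t)(u,v,Dw)-D\mu(t)(u,v,w).$$
The right side does not depend on $\xi$. Applying $\pi$, we get $g_sg_{-s}=g^2$, and the coefficient of $s^2$ gives $gg_{tt}=2g_t^2$. Thus $1/g$ is affine in $t$, and
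$$g=\frac{g_0}{1-\theta t},\qquad g_0\neq0 .$$
Replacing $\pi|_{V^+}$ by $g_0\pi|_{V^+}$ normalizes $g_0$ to $1$ and produces a simple quotient.

Choose one quotient $\pi_i$, with algebra $\mathfrak s^i$ and constant $\theta_i$, for each kernel arising in this way as $\omega$ ranges over $\Lambda$. Put $\mathfrak s'=\bigoplus\mathfrak s^i$, and let $(R^+,R^-)$ be the intersection of the kernels. It is an ideal for $\mu(t),\nu(t)$, and $V^\pm/R^\pm=\mathfrak s'_{\pm1}$ by Lemma 1.

### The solvable ideal

Let $\mathfrak N_1$ and $\mathfrak N_{-1}$ be spanned by the coefficients of $\mathsf aR^+$ and $\mathsf bR^-$, and set
$$\mathfrak N_0=[\mathfrak N_1,\mathfrak L_{-1}]+[\mathfrak L_1,\mathfrak N_{-1}].$$
By (3.2), $\mathfrak N=\mathfrak N_{-1}+\mathfrak N_0+\mathfrak N_1$ is an ideal of $\mathfrak L$.

For every $\omega$, the spaces $R^\pm$ vanish in all simple quotient algebras of $\mathfrak t_\omega$, so they lie in its radical. Hence $\omega(R^+,V^-)+\omega(V^+,R^-)$ is an ideal of $\mathfrak d$ contained in $[\mathfrak t_\omega,\operatorname{rad}\mathfrak t_\omega]$. The latter acts nilpotently in every finite-dimensional representation [11]. By Engel's theorem, this ideal of $\mathfrak d$ annihilates every composition factor of the $\mathfrak d$-modules $V^\pm$.

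Composition series of $V^\pm$ induce, through $\mathsf a$ and $\mathsf b$, finite decreasing filtrations $\mathfrak L^l_{\pm1}$ of $\mathfrak L_{\pm1}$. By (3.2), $[\mathfrak N_0,\mathfrak L^l_{\pm1}]\subset\mathfrak L^{l+1}_{\pm1}$. By induction, the $l$-th derived algebra of $\mathfrak N$ lies in
$$(\mathfrak N_{-1}\cap\mathfrak L^l_{-1})+\mathfrak N_0+(\mathfrak N_1\cap\mathfrak L^l_1),$$
and so eventually in $\mathfrak N_0$. The algebra $\mathfrak N_0$ acts strictly triangularly on the generators of $\mathfrak L$, and the kernel of this action is central. Therefore $\mathfrak N$ is solvable.

### The quotient by the solvable ideal

Modulo $\mathfrak N$, the series $\mathsf a,\mathsf b$ are defined on $\mathfrak s'_{\pm1}$. For $q\in\mathfrak s^i_1$ and $r\in\mathfrak s^i_{-1}$, define elements $\sigma(\lambda^lq)$ and $\sigma(\lambda^lr)$ of $\mathfrak L/\mathfrak N$ by expanding in $x$ the equalities
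$$\sigma(e^{\lambda x}q)=e^{\theta_ix^2/4}\,\mathsf a(x,0)q,\qquad \sigma(e^{-\lambda x}r)=e^{-\theta_ix^2/4}\,\mathsf b(x,0)r.\tag{3.5}$$
At $t=0$ we have $g_s=e^{\theta_is/2}$. Moreover,
$$(x+\xi)^2-(x+\xi+\eta)^2+(x+\eta)^2=x^2-2\xi\eta .$$
So the Gaussian factors in (3.5) cancel the factors $g_{\pm\xi\eta}$ in (3.2). The elements just defined therefore have the same triple brackets as $\mathfrak s'_{\pm1}[\lambda]$ in $\mathfrak s'[\lambda]=\mathfrak s'\otimes\mathbb C[\lambda]$, and those of equal degree commute.

The Lie algebra presented by these relations is perfect and maps onto $\mathfrak s'[\lambda]$. The kernel lies in degree zero and commutes with the generators, so it is central. Kassel's theorem [12] states that, for $\mathfrak g$ simple and $\mathcal R$ a commutative unital $\mathbb C$-algebra, the universal central extension of $\mathfrak g\otimes\mathcal R$ has kernel $\Omega^1_{\mathcal R}/d\mathcal R$. This vanishes for $\mathcal R=\mathbb C[\lambda]$, and second homology is additive on direct sums of perfect algebras. Our kernel is therefore zero. We have proved the following.

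**Proposition.** *Assume (R1)–(R4). There are finitely many simple quotients $\pi_i$, with distinct kernels containing $K^\pm$, which carry $\mu(t),\nu(t)$ to $(1-\theta_it)^{-1}$ times the double brackets. Their common kernel $R^\pm$ generates, through $\mathsf a$ and $\mathsf b$, a solvable ideal $\mathfrak N$ of $\mathfrak L$. Formula (3.5) defines a surjective homomorphism $\sigma:\mathfrak s'[\lambda]\to\mathfrak L/\mathfrak N$.*

## 4. Quotient algebras and spectral problems

A *Fordy–Kulish factor* of (2.1) consists of a graded simple algebra, an element $k$ of degree zero, and linear surjections $q=\pi^+u$, $r=\pi^-v$ onto its components of degree $\pm1$, such that
$$\pi^+P=[k,q]+[q,[q,r]],\qquad \pi^-Q=-[k,r]+[r,[r,q]].\tag{4.1}$$
It is a simple quotient, so there are finitely many up to isomorphism. From now on $\mathfrak s,\pi^\pm,k,E$ denote the direct sum of all of them, with $\mathfrak s=0$ if there are none. The maps $\pi^\pm$ are onto by Lemma 1.

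The assignment
$$a\mapsto\pi^+,\quad b\mapsto\pi^-,\quad M\mapsto0,\quad c\mapsto\lambda E,\quad d\mapsto-\lambda^2E-k$$
satisfies (2.7) and (2.9)–(2.11). It defines a homomorphism $\rho:\mathfrak W\to\mathfrak s[\lambda]$ with $\rho(\mathfrak L)=\mathfrak s[\lambda]$. The associated pair is that of [6], with the additional term $k$:
$$X=q+r+\lambda E,\qquad T=q_x-r_x+[q,r]-\lambda(q+r)-\lambda^2E-k.\tag{4.2}$$

**Lemma 2.** *Suppose that $\mu(t),\nu(t)$ are given by (3.1) and that $P_*,Q_*$ take values in $K^\pm$. Then each $\pi_i$ of the Proposition is a Fordy–Kulish factor, and $\theta_i=0$.*

*Proof.* The series (3.1) are entire in $t$, so $\theta_i=0$. It follows that $(\pi_i^+e^{-tA},\pi_i^-e^{tB})$ is a simple quotient for every $t$. Its kernel depends continuously on $t$ and takes finitely many values, so it is constant.

Thus $(e^{-tA},e^{tB})$ descends to a one-parameter group preserving the double brackets of $\mathfrak s^i_{\pm1}$. This group extends to graded automorphisms of $\mathfrak s^i$. Its generator is inner, say $-\operatorname{ad}k$ with $k\in\mathfrak s^i_0$, which gives the linear terms of (4.1). Finally, $\pi_i$ annihilates $P_*$ and $Q_*$. ∎

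By (2.10), Lemma 2 applies to $\mathfrak W$. Hence $\mathfrak s'$ is a sum of some of the simple summands of $\mathfrak s$. On the other hand, $\rho(\mathfrak N)$ is a solvable ideal of $\mathfrak s[\lambda]$, so it vanishes, as one sees by evaluating at each value of $\lambda$. This gives $\pi^\pm R^\pm=0$, and so $\mathfrak s'=\mathfrak s$.

By (3.5), $\rho\sigma$ is the identity. Therefore $\mathfrak L\cap\ker\rho=\mathfrak N$. Combining $\rho$ with the projection onto $\mathfrak r=\mathfrak W/\mathfrak L$, we reach the first main result.

**Theorem 1.** *For every system (2.1)–(2.2), the prolongation algebra has a solvable ideal $\mathfrak N$ with*
$$\mathfrak W/\mathfrak N\cong\mathfrak s[\lambda]\oplus\mathfrak r .$$
*If $\pi^\pm$ are bijective, then $\mathfrak N=0$. If the system has no Fordy–Kulish factor, then $\mathfrak W$ is solvable.*

### Spectral problems of arbitrary order

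By a *Lax pair* we mean a holomorphic $\mathfrak{sl}_N$-valued solution of (2.3), with $N\ge2$, of any finite order and possibly depending on $x,t$. The trace of a $\mathfrak{gl}_N$-valued pair is a conservation law and can be split off. Gauge transformations
$$X\mapsto GXG^{-1}-(D_xG)G^{-1},\qquad T\mapsto GTG^{-1}-(D_tG)G^{-1}$$
may also depend on $x,t$ and finitely many derivatives. All statements are local, and the domain may be shrunk to any nonempty open subset.

A pair is *irreducible* if no gauge transformation makes it block triangular on any open set (compare [13]). Equivalently, $D_x+X$ and $D_t+T$ have no common proper nonzero invariant subbundle. Every matrix pair is locally gauge equivalent to a block triangular one with irreducible diagonal blocks.

**Lemma 3.** *For an irreducible Lax pair, every traceless solution of $\nabla Y=0$ vanishes.*

*Proof.* The meromorphic matrix solutions form a space of dimension at most $N^2$ over the constants of $D_x$, which are the functions of $t$. By (2.3), $D_t+\operatorname{ad}T$ preserves this space. Solving a linear ordinary differential equation in $t$, we obtain locally a basis annihilated by both operators.

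For a basis element $Y$, the traces of all powers are constant, so the eigenvalues are constant. An eigenspace is, on an open set, an invariant subbundle. Hence $Y$ is scalar. ∎

We now lower the order of an irreducible pair, examining the highest derivatives in the spirit of [5]. By (2.5) and Lemma 3, $M_{ij}=0$. If $p\ge1$, this means
$$X=\sum X_my^m_p+C,$$
with $X_m$ and $C$ of order at most $p-1$. Let $D^0_x,D^0_t$ be the parts of $D_x,D_t$ acting on $x,t,y_0,\dots,y_{p-2}$, and put
$$\nabla^0=D_x^0+\operatorname{ad}C,\qquad \nabla_m=\partial_{m,p-1}+\operatorname{ad}X_m,\qquad H_m=D^0_xX_m-\partial_{m,p-1}C+[C,X_m].$$
Write $T=\sum X_mD_ty^m_{p-1}+S$, where $S$ has order at most $p$. Then (2.3) reads
$$\nabla S+\sum_m\Big(\sum_n\Omega_{nm}y_p^n+H_m\Big)D_ty^m_{p-1}-\sum_my^m_pD^0_tX_m-D^0_tC=0.\tag{4.3}$$
The coefficients of $y_{p+1}$, together with (2.5), give
$$S=\sum\Omega_{ij}u^i_pv^j_p-\sum\epsilon_mH_my^m_p+S_0,$$
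with $S_0$ of order at most $p-1$. The rest of (4.3) is a polynomial in $y_p$. Its cubic terms give
$$\nabla_{i'}\Omega_{ij}+\nabla_i\Omega_{i'j}=0,\qquad \nabla_{j'}\Omega_{ij}+\nabla_j\Omega_{ij'}=0 .$$
By the Bianchi identity and (2.5), the two summands in each equation are equal. Hence $\nabla_m\Omega_{ij}=0$ for all $m$.

The coefficient of $u^i_pv^j_p$ gives
$$\nabla^0\Omega_{ij}+\big(\nabla_iH_j-\nabla_jH_i-\partial_{i,p-2}X_j+\partial_{j,p-2}X_i\big)=0 .$$
We have $[D^0_x+C,\ \partial_{m,p-1}+X_m]=H_m-\partial_{m,p-2}$. The Jacobi identity for $D^0_x+C$, $\partial_{i,p-1}+X_i$ and $\partial_{j,p-1}+X_j$ then shows that the parenthesis equals $\nabla^0\Omega_{ij}$. So $\nabla^0\Omega_{ij}=0$ as well.

Thus $\nabla\Omega_{ij}=0$, and Lemma 3 gives $\Omega_{ij}=0$. The equations $\partial_{m,p-1}G=GX_m$ are now compatible, and a solution $G$ of order at most $p-1$ transforms the pair into one of order $p-1$. By induction we reach (2.6) and (2.8), with $M=0$.

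The resulting pair is polynomial in the fields. By analytic continuation we may expand at $u=v=0$, so (2.9)–(2.11) hold. Since $F=0$, a gauge transformation depending on $x,t$ makes $c=d=0$. Place the origin of $(x,t)$ in the domain. The Taylor series of $\mathsf a=ae^{tA}$ and $\mathsf b=be^{-tB}$ then satisfy (R1)–(R4) and the hypotheses of Lemma 2.

The pair takes values in the corresponding algebra $\mathfrak L\subset\mathfrak{sl}_N$. This algebra acts irreducibly, so it is semisimple and $\mathfrak N=0$. Extending $\sigma$ by zero on the other summands of $\mathfrak s$, we obtain an irreducible representation of $\mathfrak s[\lambda]$. By (3.5), (R1) and (4.1),
$$a=G\,\sigma\pi^+\,G^{-1},\qquad b=G\,\sigma\pi^-\,G^{-1},\qquad G=\exp\sigma(x\lambda E-t\lambda^2E-tk).$$
The gauge transformation $G^{-1}$ turns the pair into the image of (4.2) under $\sigma$.

Conversely, take the image of (4.2) under an irreducible representation $\sigma$. Suppose an invariant subbundle depends on derivatives up to order $l\ge0$. The coefficient of $y_{l+1}$ in the condition of invariance under $D_x+X$ shows that it does not depend on $y_l$. It therefore depends only on $x,t$, and is invariant under $\sigma(\mathfrak s_{\pm1})$ and $\partial_x+\sigma(\lambda E)$. Taking commutators, it is invariant under $\sigma(\mathfrak s[\lambda])$. So the pair is irreducible.

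In the same way, a gauge transformation between two such pairs depends only on $x,t$. It intertwines the operators $\sigma(\mathfrak s_{\pm1})$ and $\partial_x+\sigma(\lambda E)$, hence the two representations. This proves the second main result.

**Theorem 2.** *Every irreducible Lax pair of (2.1)–(2.2), of any size and order, is locally gauge equivalent to the image of (4.2) under an irreducible representation of $\mathfrak s[\lambda]$. This gives a bijection between gauge classes of irreducible Lax pairs and isomorphism classes of irreducible representations of finite dimension $N\ge2$. In particular, an irreducible Lax pair exists if and only if the system has a Fordy–Kulish factor.*

The irreducible finite-dimensional representations are tensor products of representations of the simple summands of $\mathfrak s$, evaluated at numerical values of $\lambda$. Shifting these values changes the isomorphism class. Thus every irreducible Lax pair belongs to a family whose spectral parameter cannot be gauged away.

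## 5. Loop algebras vs. admissible field equations

Theorem 2 settles the inverse problem in this class. An irreducible Lax pair sees only linear combinations $q,r$ of the fields, and these obey (4.1). Their nonlinearity is exactly cubic, and their linear coupling is removed by $(q,r)\mapsto e^{-t\operatorname{ad}k}(q,r)$. For the Manakov system this rotation is known [14]. As a scalar example, $i\psi_\tau+\psi_{xx}+f(|\psi|^2)\psi=0$, with $f$ analytic, has an irreducible Lax pair exactly when $f$ is affine and nonconstant.

Next take $V^\pm=\mathbb C^n$ and
$$P=Au+\alpha(u\cdot v)u,\qquad Q=A^{\mathrm T}v+\alpha(u\cdot v)v,\qquad\alpha\ne0 .$$
In terms of matrix units $E_{lm}$, equations (4.1) hold in $\mathfrak{sl}_{n+1}$ with
$$q=\sum u^lE_{l0},\qquad r=-\frac\alpha2\sum v^lE_{0l},$$
and $k$ the traceless part of $\operatorname{diag}(0,A)$. The second relation in (2.12) holds identically. By Theorem 1,
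$$\mathfrak W\cong\mathfrak{sl}_{n+1}[\lambda]\oplus\mathfrak r,\qquad\dim\mathfrak r=n^2+2.\tag{5.1}$$
For $n=1$ this recovers [4]. For $n=2$ it identifies the algebra of every member of the family generated in [2].

The general birefringent system of [2] has
$$P^1=\kappa u^2+(\alpha u^1v^1+\beta u^2v^2)u^1,\qquad P^2=\kappa u^1+(\alpha u^2v^2+\beta u^1v^1)u^2,\tag{5.2}$$
where superscripts label components, and $Q$ is obtained by exchanging $u$ and $v$. In the standard basis $\nu=\mu$, and
$$\mu(e_1,e_1,e_1)=-\alpha e_1,\qquad \mu(e_1,e_2,e_2)=-\tfrac\beta2e_1,\qquad \mu(e_1,e_2,e_1)=0 .$$
The other values follow from the outer symmetry and the exchange $1\leftrightarrow2$. We assume $\alpha\ne\beta$ and use (3.3), which holds modulo $K^\pm$.

*The case $\beta\ne0$.* The operator $D=\omega_0(e_1,e_2)$ acts on $V^+$ by $De_1=0$, $De_2=-\frac\beta2e_1$. On $V^-$ it gives $De_1=\frac\beta2e_2$. Applying it to $\mu(e_2,e_1,e_1)=-\frac\beta2e_2$ yields
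$$\Big(\frac{\alpha\beta}2-\frac{\beta^2}4\Big)e_1\equiv\frac{\beta^2}4e_1\pmod{K^+}.$$
Since $\beta(\alpha-\beta)\neq0$, we get $e_1\in K^+$.

*The case $\beta=0$, $\kappa\ne0$.* Here (3.1) gives $\partial_t\mu(0)(e_1,e_1,e_1)=\alpha\kappa e_2$. The operator $\omega_0(e_2,e_2)$ annihilates the three arguments and multiplies $e_2\in V^+$ by $-\alpha$. Hence $e_2\in K^+$.

In both cases the symmetries $1\leftrightarrow2$ and $(u,v,t)\leftrightarrow(v,u,-t)$ give $a=b=0$, so $\mathfrak W=\mathfrak r$. If instead $\beta=\kappa=0$, the system is the sum of two $\mathfrak{sl}_2$ factors.

It remains to compute $\mathfrak r$ for $\alpha\neq\beta$. The second relation in (2.12) gives $M_{12}=M_{21}=0$. The first then reduces to $[d,M_{11}]=[d,M_{22}]=0$ and $\kappa(M_{11}-M_{22})=0$. Collecting the cases, we obtain the following.

**Theorem 3.** *For the system (5.2) with $(\alpha,\beta)\ne(0,0)$, the prolongation algebra is as follows.*

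| Parameters | $\mathfrak W$ |
|---|---|
| $\alpha=\beta$ | $\mathfrak{sl}_3[\lambda]\oplus\mathfrak r$, with $\dim\mathfrak r=6$ |
| $\beta=\kappa=0$ | $\mathfrak{sl}_2[\lambda]\oplus\mathfrak{sl}_2[\lambda]\oplus\mathbb C^4$ |
| $\alpha\ne\beta$, $\beta\ne0$, $\kappa=0$ | abelian, of dimension $4$ |
| $\alpha\ne\beta$, $\kappa\ne0$ | abelian, of dimension $3$ |

*In the last two cases there is no irreducible Lax pair of any size or order.*

The last statement follows from Theorems 1 and 2. Theorem 3 proves the closure criterion asserted in [2], over $\mathbb C$ and with the decoupled case as an exception.

Finally, let $P,Q$ depend holomorphically on $t$ in a disc about $0$, as for a fiber whose parameters vary along its length. A $t$-dependent linear change of the fields removes $A$ and $B$. Section 2 and the reduction of order remain valid. An irreducible Lax pair again yields (R1)–(R4) with $\mathfrak L$ semisimple and nonzero, and $P_*,Q_*$ take values in $K^\pm$ by cancellation. The Proposition therefore supplies a graded simple algebra and constant surjections $\pi^\pm$ such that
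$$\pi^+P=\frac{[q,[q,r]]}{1-\theta t},\qquad \pi^-Q=\frac{[r,[r,q]]}{1-\theta t}.\tag{5.3}$$
If the pair is defined near a point $t\neq0$, we continue analytically to $t=0$ and rescale $\pi^+$.

Conversely, assume (5.3) and put
$$\chi=\frac{\lambda x-\theta x^2/4-\lambda^2t}{1-\theta t},\qquad a=\frac{e^{\chi}\,\pi^+}{\sqrt{1-\theta t}},\qquad b=\frac{e^{-\chi}\,\pi^-}{\sqrt{1-\theta t}},\qquad c=d=M=0 .$$
Since $\chi_t=-\chi_x^2$ and $\chi_{xx}=-\theta/(2(1-\theta t))$, relations (2.7) and (2.9)–(2.11) hold. In any nontrivial irreducible representation of the simple algebra, the pair is irreducible, by the argument preceding Theorem 2.

**Theorem 4.** *A phase-invariant system (2.1) with $t$-dependent coefficients has an irreducible Lax pair if and only if, after removal of its linear terms, it has a quotient (5.3).*

For one cubic equation, this time dependence is the one known from the Painlevé test [15].

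## 6. Conclusions

For phase-invariant NLS systems, the correspondence between spectral problems and loop algebras explored in [2] is exact. A single algebra $\mathfrak s[\lambda]$ accounts for the prolongation algebra up to solvable pieces, and for all irreducible Lax pairs up to gauge. The loop parameter comes out of the three-point identity (3.2) and does not have to be postulated.

Two limits of the results should be noted. First, Theorem 2 determines the diagonal blocks of a reducible pair but not its off-diagonal blocks. These carry information for systems attached to non-semisimple Jordan pairs [8], such as the semi-decoupled systems of [9].

Second, phase invariance cannot be dropped. If $[e_1,e_2]=e_3$ cyclically, then
$$X=ue_1+ve_2,\qquad T=u_xe_1-v_xe_2+uve_3$$
is an irreducible $\mathfrak{sl}_2$ pair for $u_t=u_{xx}+uv^2$, $v_t=-v_{xx}-u^2v$, and this system has no Fordy–Kulish factor. The reduction of order does not use phase invariance, so it also reduces this wider classification to pairs of order zero. That classification, the case of unequal dispersion coefficients, and the case of more space variables are not settled here.
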